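# Ansatz Design with Optimal Depth for Quantum Generative Adversarial Networks on Lattice Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a generator ansatz for Quantum Generative Adversarial Networks (qGANs) with proven accuracy and optimal depth. It applies to Markov random fields on $n$ sites of a lattice of any fixed dimension that have strong spatial mixing, including the ferromagnetic Ising model at every temperature above the critical one. The ansatz has a fixed layout and $O(n)$ free parameters. It prepares the state encoding the target with Kullback–Leibler divergence at most $\varepsilon$ in depth $O(\log\log(n/\varepsilon))$, using long-range gates and $n\,\mathrm{polylog}(n/\varepsilon)$ qubits. In two or more dimensions, this is exponentially smaller than the earlier depth bounds known to us. A matching lower bound shows that no ansatz search can improve the order of the depth. At and below the critical temperature, depth $\Omega(\log n)$ is necessary.

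**Index Terms:** Quantum Machine Learning, qGAN, Ansatzes, Circuit Depth, Markov Random Fields

## I. Introduction

Many quantum algorithms start from a state whose amplitudes encode a probability distribution. Amplitude estimation is a standard example [1]. A qGAN learns such a state by training a parameterized circuit, called the ansatz, against a discriminator [2], [3]. The choice of ansatz determines both the attainable accuracy and the depth that a device must support.

Ueda and Matsuo [4] proposed LLM-QAS, in which a large language model assembles the ansatz from circuit blocks and revises it using the Kullback–Leibler (KL) divergence, the depth and the parameter count. More recent work learns the circuit structure with a transformer [5]. These searches are heuristic. They neither guarantee a given accuracy nor tell us how far the resulting depth is from the minimum.

In this paper, we settle both questions for a standard family of high-dimensional targets: lattice Markov random fields with strong spatial mixing. We give one ansatz that reaches KL divergence $\varepsilon$ on the whole family in depth $O(\log\log(n/\varepsilon))$, and we prove that this order is optimal. With fan-out gates, the depth becomes constant.

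Circuits tailored to Markov random fields appear in [6], [7]. The closest rigorous bounds come from tensor-network state preparation. Adiabatic preparation has polylogarithmic depth under a gap assumption [8], and dissipative preparation of highly injective tensor networks takes logarithmic time [9]. Quasi-local connections between coherent Gibbs states are studied in [10]. These methods are geometrically local, whereas we allow long-range gates. In one dimension, Malz et al. [11] reach depth $O(\log\log(n/\varepsilon))$ with measurements, using a tree circuit for matrix product states. Mixed Gibbs states of chains can also be obtained from classically sampled constant-depth circuits [12]. In two or more dimensions, we know of no earlier sublogarithmic bound for our targets, even with long-range gates or measurements.

Our construction builds on patchwise preparation [13], quantum rejection sampling [14] and amplitude amplification [1]. It also uses unbiased estimators for functions of a mean [15], [16], inequality tests for setting amplitudes [17], and parallel evaluation of Taylor series [18]. The new step is to cancel the error made in joining patches, to exponential precision, in a constant number of parallel rounds. This works without computing any large partition function.

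Section II gives the background. Section III states the results and constructs the ansatz. Section IV discusses scope and open problems, and the Appendix proves the lower bounds.

## II. Background

### A. Quantum Circuits

Depth is the number of layers of disjoint one- and two-qubit gates. Any two qubits may interact, and ancillas start in $|0\rangle$. Our ansatz compiles into $CZ$, $RX$, $RY$ and $RZ$ gates. A fan-out gate adds one control bit to many targets at once, and we allow it only where stated.

### B. Quantum Generative Adversarial Networks

For a distribution $\pi$, write $|\sqrt\pi\rangle=\sum_x\sqrt{\pi(x)}\,|x\rangle$. The generator of a qGAN should prepare $|\sqrt\mu\rangle$ for a target $\mu$. Measuring its $n$ data qubits gives a distribution $\nu$. As in [4], we evaluate the generator by the KL divergence, $\mathrm{KL}(\mu\|\nu)=\sum_x\mu(x)\log(\mu(x)/\nu(x))$.

### C. Target Distributions

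Let $V\subset\mathbb Z^D$ have $n$ sites, with distances measured in the maximum norm. We consider
$$\mu(x)\propto\exp\Big(\sum_X h_X(x_X)\Big),\qquad x\in\{0,1\}^V,$$
where $X$ ranges over subsets of $V$ of diameter at most $\rho$, and $|h_X|\le h_{\max}$.

For $U\subset V$, let $\mu_U^\xi$ be the conditional law on $U$ given the configuration $\xi$ outside $U$. It depends only on the values of $\xi$ on $\partial U$, the set of outside sites within distance $\rho$ of $U$. Every single-site conditional probability lies in $[b,1-b]$, where $b>0$ depends only on $D,\rho,h_{\max}$.

The field has *strong spatial mixing* if, for all $v\in U\subset V$,
$$|\mu_U^\xi(x_v=0)-\mu_U^{\xi'}(x_v=0)|\le c_0e^{-\kappa r}\tag{1}$$
whenever $\xi$ and $\xi'$ agree within distance $r$ of $v$. Let $\mathcal M$ be the class of fields on $V$ satisfying these conditions with fixed $D,\rho,h_{\max},c_0,\kappa$. Implied constants may depend on these five numbers.

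The main example is the nearest-neighbor Ising model
$$\mu(\sigma)\propto\exp\Big(\sum_{uv}J_{uv}\sigma_u\sigma_v+\sum_vh_v\sigma_v\Big),\qquad \sigma_v=(-1)^{x_v},$$
with bounded fields and $0\le J_{uv}\le\beta<\beta_c$. Here $\beta_c$ is the critical inverse temperature of $\mathbb Z^D$.

To verify (1), note that by monotonicity the difference is largest when all disagreeing spins change from minus to plus. Ding, Song and Sun [19] proved that this boundary influence is maximal at zero external field. By Griffiths' inequalities [20], it is then at most the magnetization at the center of a box of radius $r$ with plus boundary. This decays exponentially for $\beta<\beta_c$ [21]. Couplings of either sign also satisfy (1) under Dobrushin's condition $2D\tanh\max|J_{uv}|<1$ [20].

## III. Glue-and-Reweight Ansatz (GRA)

**Theorem 1.** For every $V$ with $n\ge3$ sites and every $0<\varepsilon\le1/2$, there is an ansatz with the following properties.

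1. It has depth $O(\log\log(n/\varepsilon))$ and uses $n\,\mathrm{polylog}(n/\varepsilon)$ gates and qubits. Its layout is the same for all $\mu\in\mathcal M$.
2. For every $\mu\in\mathcal M$, there are rotation angles for which the output is within $\varepsilon$ of $|\sqrt\mu\rangle|0\rangle$ in norm and $\mathrm{KL}(\mu\|\nu)+\mathrm{KL}(\nu\|\mu)\le\varepsilon$. The angles are explicit local functions of the $O(n)$ numbers that specify the terms $h_X$.
3. With fan-out gates on $\mathrm{polylog}(n/\varepsilon)$ qubits, it can be implemented in depth $O(1)$.

**Theorem 2.** Let $\mu$ be the zero-field Ising model with coupling $\beta>0$ on $\{1,\dots,L\}^D$, with free boundary and $n=L^D$. Suppose that a circuit of depth $d$, with arbitrary two-qubit gates and any number of ancillas, has KL divergence at most $\varepsilon\le1/200$ from $\mu$ in either direction.

- (a) If $\beta<\beta_c$ and $\varepsilon\ge e^{-L}$, then $d\ge\frac12\log_2\log(n/\varepsilon)-O(1)$.
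- (b) If $D\ge2$ and $\beta\ge\beta_c$, then $d\ge\frac1{2D}\log_2n-O(1)$.

The constants depend only on $\beta$ and $D$.

Thus, at fixed small $\varepsilon$, the minimum depth is $\Theta(\log\log n)$ for $0<\beta<\beta_c$ and $\Omega(\log n)$ from $\beta_c$ onward. Theorem 2 applies to every circuit that LLM-QAS or any other ansatz search can return.

The construction uses a precision parameter $R=\Theta(\log(n/\varepsilon))$ and proceeds as follows.

**1) Small Regions:** Load the conditional distributions of very small regions exactly.

**2) Gluing:** Join these regions into a larger one. This leaves a small multiplicative error in each amplitude.

**3) Feedback:** Estimate that error coherently, using parallel copies of circuits already built.

**4) Reweighting:** Cancel the error with one round of amplitude amplification.

**5) Iteration:** Use steps 2–4 to pass from diameter $O(\log\log R)$ to $O(\log R)$, and then to $O(R)$. A final gluing covers $V$.

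The following subsections describe each component.

### A. Circuit Blocks

Throughout, $R$ exceeds a sufficiently large constant. We write *poly* for a quantity bounded by a fixed polynomial in $R$. A quantity is *negligible* if it is at most $\mathrm{poly}\cdot2^{-R}$. Each construction below is nested only a bounded number of times, so these bounds are uniform.

A circuit is *flat* if it acts on poly qubits and consists of $O(1)$ layers of two types:

- a layer of disjoint one- and two-qubit gates;
- an arithmetic layer $|u,v\rangle\mapsto|u,v\oplus\Phi(u)\rangle$, where $\Phi$ has a constant-depth threshold circuit of poly size.

Threshold circuits can perform copying, AND, parity, comparison, addition of poly many poly-bit numbers, and table lookup on $O(\log R)$ bits. They can be simulated by poly-size Boolean circuits of bounded fan-in and depth $O(\log R)$ [22]. We evaluate such a circuit reversibly, using copy trees, then add its result to $v$ and uncompute. Hence **a flat circuit has poly gates and depth $O(\log R)$**. With fan-out gates it has depth $O(1)$, because threshold gates then have exact constant-depth circuits of polynomial size [23].

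A circuit *reads* a register if it is block diagonal in the computational basis of that register. Flatness is preserved by inversion, by $O(1)$ sequential compositions, and by poly many parallel compositions. Parallel circuits may read a common register, which we copy beforehand and uncopy afterward.

A *loader* $P_U$ for $U\subset V$ is a flat circuit that reads $\partial U$ and, for every $\xi$, maps
$$|\xi\rangle|0_U\rangle|0\rangle\longmapsto|\xi\rangle\big|\sqrt{\mu_U^\xi}\big\rangle|0\rangle$$
up to negligible error in norm. By block diagonality, the same error bound holds for superpositions of $\xi$.

**Lemma 1.** Let $A$ be a flat circuit that reads $\xi$ and acts on a data register and a workspace. Let $\Pi$ project the workspace onto zero. Suppose that, for every $\xi$, the vector $\Pi A|\xi,0,0\rangle$ is within negligible distance of $\frac12|\xi,\chi^\xi,0\rangle$, where $\chi^\xi$ is a unit vector. Then a flat circuit reading $\xi$ prepares $|\xi,\chi^\xi,0\rangle$ with negligible error.

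*Proof.* Fix $\xi$ and write $A|0\rangle=\sin\theta|g\rangle+\cos\theta|g^\perp\rangle$, where $|g\rangle$ is the normalized projection under $\Pi$. Up to negligible errors, $\theta=\pi/6$ and $|g\rangle=|\chi^\xi,0\rangle$. By [1],
$$-A(I-2|0\rangle\langle0|)A^\dagger(I-2\Pi)A|0\rangle=\sin3\theta|g\rangle+\cos3\theta|g^\perp\rangle.$$
Each reflection is flat: compute a zero test, apply $Z$, and uncompute. ∎

### B. Small Regions

With fan-out and exponentially many ancillas, every state has a constant-depth circuit [24]. We need the following controlled version.

**Lemma 2.** If $|U\cup\partial U|\le\log_2R$, then $U$ has an exact loader in which only $RY$ angles depend on $\mu$.

*Proof.* Take one qubit $q_{\xi,y}$ for each pair $(\xi,y)\in\{0,1\}^{\partial U}\times\{0,1\}^U$, and one qubit $q_\xi$ for each $\xi$. For each of these qubits, compute a bit indicating whether the boundary equals $\xi$. Controlled on these bits, rotate $q_{\xi,y}$ to
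$$\frac{|0\rangle+\sqrt{\mu_U^\xi(y)}\,|1\rangle}{\sqrt{1+\mu_U^\xi(y)}},$$
and rotate $q_\xi$ so that its amplitude on $|0\rangle$ is
$$\tfrac12\prod_y\big(1+\mu_U^\xi(y)\big)^{1/2}\le\tfrac12\sqrt e<1.$$
Uncompute the indicator bits. The component in which only $q_{\xi,y}$ equals one has amplitude $\frac12\sqrt{\mu_U^\xi(y)}$.

Next, raise a flag unless exactly one of the qubits $q_{\xi,y}$ equals one. Add the labels $y$ of all such qubits into $U$, modulo two. Finally, flip the qubit $q_{\xi,y}$ indexed by the current contents of $\partial U$ and $U$. These steps are arithmetic layers. The component with zero workspace is now $\frac12\big|\sqrt{\mu_U^\xi}\big\rangle$, and Lemma 1 applies with no error. ∎

These rotations are the only gates in the whole ansatz that depend on $\mu$.

### C. Feedback Estimators

An *estimator* for a real function $f(u)$ is a flat circuit that reads $u$ and, starting from a zero workspace, writes a fixed-point number $Y$ with $|Y|\le\mathrm{poly}$. For every $u$, the expectation of $Y$ upon measurement must be within negligible distance of $f(u)$. The workspace need not be cleaned. We call such a function *estimable*.

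Two rules follow from the definition.

- **Sums.** Constants, halves, and signed sums of poly many estimable functions are estimable.
- **Averages.** Suppose that a flat circuit reading $u$ outputs $z$ with law negligibly close to $\pi^u$ in total variation. If $f(u,z)$ is estimable, then so is $\sum_z\pi^u(z)f(u,z)$. Indeed, we run the two circuits in sequence, and the second only reads $z$.

In particular, if $U$ has a loader, then $\xi\mapsto\mu_U^\xi(x_v=0)$ is estimable. We run the loader on fresh qubits and inspect one bit.

**Lemma 3.** Let $f$ be estimable, with $|f|\le1-\eta$ for a constant $\eta>0$.

- (a) The function $f$ has an estimator with values in $\{-1,+1\}$.
- (b) For fixed real coefficients $|a_k|\le1$, the function $\sum_{k\ge0}a_kf^k$ is estimable.

*Proof.* (a) Average poly many independent copies of the estimator, taking their number to be a power of two. By Hoeffding's inequality, the average $\bar Y$ is within $\eta$ of $f$ except with probability $2^{-R}$. Clipping $\bar Y$ to $[-1,1]$ therefore changes its expectation negligibly. Generate a uniform $R$-bit number in $[0,1)$ with Hadamard gates. Output $+1$ if it is less than $(1+\bar Y)/2$, and $-1$ otherwise. This adds bias at most $2^{1-R}$.

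(b) Generate $K=\lceil R/\eta\rceil$ independent signs $s_1,\dots,s_K$ by (a). Output
$$\sum_{k=0}^K a_k\,s_1\cdots s_k,$$
with the $a_k$ rounded to $R$ bits. Each product is a parity, so this is an arithmetic layer. The output is at most $K+1$ in absolute value. By independence,
$$|\mathbb E[s_1\cdots s_k]-f^k|\le k\,|\mathbb Es_1-f|,$$
which is negligible. The omitted tail is at most $(1-\eta)^K/\eta\le e^{-R}/\eta$. ∎

Consequently, for an estimable $f$, the function $e^f$ is estimable if $|f|\le1/2$, and $\log f$ is estimable if $\eta\le f\le2-\eta$.

### D. Gluing

Fix $U\subset V$ and an integer $\ell\ge1$. Assume that all subsets of $V$ of diameter at most $4\ell+2\rho$ have loaders, and put
$$\gamma=|U|\,c_0e^{-\kappa\ell}/b.\tag{2}$$

Tile $\mathbb Z^D$ by cubes of side $2\ell+2\rho$. Color them with $2^D$ colors according to the parities of their coordinates. Let $F_t$ be the set of sites of $U$ with color at most $t$, so that $F_0=\emptyset$ and $F_{2^D}=U$.

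For a boundary configuration $\xi$, let $\pi_t$ be $\mu_U^\xi$ conditioned on all sites of $U\setminus F_t$ being zero. Then $|\sqrt{\pi_0}\rangle=|0_U\rangle$ and $\pi_{2^D}=\mu_U^\xi$. We suppress $\xi$ in the notation.

Fix $t\ge1$. Let $S_1,S_2,\dots$ be the nonempty intersections of $U$ with cubes of color $t$, and define
$$B_j=\{v\in F_{t-1}:\mathrm{dist}(v,S_j)\le\ell\},\qquad N_j=B_j\cup S_j,\qquad Z=F_{t-1}\setminus\bigcup_jB_j.$$
Each $N_j$ has diameter less than $4\ell+2\rho$. Distinct $N_j$ are at distance greater than $2\rho$, so the sets $N_j\cup\partial N_j$ are disjoint. The gluing circuit is
$$G_t=\bigotimes_jP_{N_j}P_{B_j}^\dagger.$$

Conditioned on a configuration $z$ of $Z$, the blocks $N_j$ are independent under $\pi_t$. Call their laws $\mu_j^z$. For $v\in S_j$, let $m_v(z)$ be the probability under $\mu_j^z$ that $x_v=0$, given that all earlier sites of $S_j$ in a fixed order are zero. Define
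$$w(z)=\prod_j\prod_{v\in S_j}\frac{m_v(0)}{m_v(z)},\qquad W=\sum_z\pi_{t-1}(z)w(z),\qquad f(z)=\sqrt{w(z)/W}.\tag{3}$$

**Lemma 4.** Up to error $|U|$ times a negligible quantity,
$$G_t|\sqrt{\pi_{t-1}}\rangle=\sum_{x\in\{0,1\}^U}\frac{\sqrt{\pi_t(x)}}{f(x_Z)}\,|x\rangle.\tag{4}$$
Moreover, $|\log w|$, $|\log W|$ and $|\log f|$ are at most $\gamma$.

*Proof.* The law $\pi_{t-1}$ is $\pi_t$ conditioned on every $S_j$ being zero. Given $z$, it therefore makes the blocks $B_j$ independent, with precisely the laws prepared by $P_{B_j}$. The circuit $P_{B_j}^\dagger$ resets $B_j$ to zero, and $P_{N_j}$ then prepares $\big|\sqrt{\mu_j^z}\big\rangle$. Adding the errors of at most $2|U|$ loaders, the output is
$$\sum_z\sqrt{\pi_{t-1}(z)}\,|z\rangle\bigotimes_j\big|\sqrt{\mu_j^z}\big\rangle,$$
with all remaining qubits in zero.

By Bayes' rule and the chain rule,
$$\pi_{t-1}(z)\propto\pi_t(z)\prod_j\mu_j^z(x_{S_j}=0)=\pi_t(z)\prod_j\prod_{v\in S_j}m_v(z).$$
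Hence $\pi_t(z)=\pi_{t-1}(z)w(z)/W$, which gives (4).

Every site of $Z$ is at distance greater than $\ell$ from every $S_j$. By (1) and $m_v\ge b$,
$$|\log m_v(z)-\log m_v(0)|\le c_0e^{-\kappa\ell}/b.$$
Summing over $v$ gives $|\log w|\le\gamma$. The other two bounds follow from (3). ∎

### E. Reweighting

Gluing alone gives an error of order $\gamma$. The next lemma makes the error negligible even when $\gamma$ is a constant.

**Lemma 5.** In the setting of Section III-D, if $|U|\le\mathrm{poly}$ and $\gamma\le1/4$, then $U$ has a loader.

*Proof.* We show by induction that a flat circuit $Q_t$ reading $\partial U$ prepares $|\sqrt{\pi_t}\rangle|0\rangle$ with negligible error. Let $Q_0$ be the identity. Given $Q_{t-1}$, the following functions of $(\xi,z)$ are estimable in turn.

1. Each $m_v(z)$ and $m_v(0)$ is estimable. It is a single-site marginal of a conditional law on a subset of $N_j$, and that subset has a loader.
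2. Their logarithms are estimable by Lemma 3, since $b\le m_v\le1-b$. Summing gives $\log w$.
3. Since $|\log w|\le1/4$, Lemma 3 gives $w$.
4. The normalization $W$ is estimable by averaging, with $z$ supplied by $Q_{t-1}$ acting on fresh qubits.
5. Since $|W-1|\le1/2$, Lemma 3 gives $\log W$.
6. Since $|\log f|\le1/4$, Lemma 3 gives $f=\exp\big((\log w-\log W)/2\big)$.

We have $|f-1|\le1/2$, so $f-1$ has an estimator $\mathcal E$ with values $\pm1$. It outputs $+1$ with probability $p(\xi,z)=f(z)/2$, up to negligible error.

Let $T$ apply $\mathcal E$, flip a fresh flag if the output is $-1$, and apply $\mathcal E^\dagger$. This circuit reads $(\xi,z)$. Its matrix element between the states with zero flag and zero workspace is
$$\langle0|\mathcal E^\dagger\Pi_+\mathcal E|0\rangle=p(\xi,z),$$
where $\Pi_+$ projects onto output $+1$.

By (4), the zero-workspace component of $TG_tQ_{t-1}|\xi,0,0\rangle$ is therefore $\frac12|\xi\rangle|\sqrt{\pi_t}\rangle|0\rangle$, up to negligible error. Lemma 1 yields $Q_t$.

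There are only $2^D$ steps. Each uses a bounded number of sequential compositions and poly many parallel copies. Thus $Q_{2^D}$ is flat and is a loader for $U$. ∎

### F. Assembling the Generator

*Proof of Theorem 1.* Put $\ell_1=\lceil R/\kappa\rceil$, and write $\Delta_i=4\ell_i+2\rho$.

Sets of diameter at most $\Delta_1$ have $O(R^D)$ sites. Choose $\ell_2=O(\log R)$ so that (2) gives $\gamma\le1/4$ for all of them. Similarly, choose $\ell_3=O(\log\log R)$ so that $\gamma\le1/4$ for all sets of diameter at most $\Delta_2$.

A set of diameter at most $\Delta_3$, together with its boundary, has $O((\log\log R)^D)\le\log_2R$ sites. It has a loader by Lemma 2. Two applications of Lemma 5 give loaders for all sets of diameter at most $\Delta_2$, and then for all sets of diameter at most $\Delta_1$.

Now take $U=V$ and $\ell=\ell_1$, and apply $G_1,\dots,G_{2^D}$ without reweighting. Here $\gamma\le nc_0e^{-R}/b$, and the right side of (4) is within $e^\gamma-1$ of $|\sqrt{\pi_t}\rangle$. For any constant $c$, a suitable $R=O(\log(n/\varepsilon))$ makes the total error at most
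$$2^D\big(e^\gamma-1+n\cdot\mathrm{poly}\cdot2^{-R}\big)\le\delta:=(\varepsilon/n)^c.$$
Each $G_t$ consists of at most $n$ flat circuits on disjoint qubits. This proves the size bound and both depth bounds. The angles come from Lemma 2, and each is computed by enumerating at most $R$ configurations.

To control both KL divergences, append one more step. For each data qubit, rotate a fresh ancilla to $\sqrt{1-\delta^2}\,|0\rangle+\delta|1\rangle$ and apply a CNOT from it to the data qubit. The total error in norm is now at most $\delta'=(1+\sqrt n)\delta$, so $\|\mu-\nu\|_1\le2\delta'$. Also, $\nu(x)\ge\delta^{2n}$ and $\mu(x)\ge b^n$ for all $x$. Consequently,
$$\mathrm{KL}(\mu\|\nu)+\mathrm{KL}(\nu\|\mu)=\sum_x(\mu(x)-\nu(x))\log\frac{\mu(x)}{\nu(x)}\le2\delta'n\log\frac1{b\delta^2}.\tag{5}$$
For large enough $c$, both $\delta'$ and the right side of (5) are at most $\varepsilon/2$. ∎

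### G. Generator Training

Because the free parameters are those of the target family, they can be fitted from data by a standard concave problem.

Write the Ising model as $\mu_\theta\propto e^{\langle\theta,\phi\rangle}$, where $\phi$ lists the spins and their products along edges. Let $\Theta$ be the box $0\le J_{uv}\le\beta<\beta_c$, $|h_v|\le h_{\max}$. Let $\bar\phi$ be the data average, and put $m(\theta)=\mathbb E_\theta\phi$. The log-likelihood is concave with gradient $\bar\phi-m(\theta)$. This is also the direction of the best unit-norm linear discriminator between data and model.

**Proposition 1.** Given $M$ independent samples from $\mu_{\theta^*}$ with $\theta^*\in\Theta$, let $\hat\theta$ maximize the likelihood over $\Theta$. The output $\nu$ of GRA with parameters $\hat\theta$ satisfies
$$\mathbb E\,\mathrm{KL}(\nu\|\mu_{\theta^*})\le O(n/M)+\varepsilon.$$

*Proof.* We first show that $\mathrm{Var}_\theta\langle a,\phi\rangle\ge\lambda\|a\|^2$ on $\Theta$, for a constant $\lambda>0$.

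Split the edges into $O(1)$ classes such that distinct edges in a class are at distance at least two. Condition on all spins outside one class. Its pairs are then independent, and each of their configurations has probability at least $b^2$. The variance is therefore at least $4b^2\sum a_{uv}^2$, summed over that class.

The same argument for a class of nonadjacent sites gives the lower bound $2b\sum_v\mathbb E(a_v+\sum_ua_{uv}\sigma_u)^2$. Combining these bounds with
$$a_v^2\le2\Big(a_v+\sum_ua_{uv}\sigma_u\Big)^2+4D\sum_ua_{uv}^2$$
proves the claim.

The sum of the two KL divergences between $\mu_{\hat\theta}$ and $\mu_{\theta^*}$ is $I=\langle\hat\theta-\theta^*,m(\hat\theta)-m(\theta^*)\rangle$. The variance bound and first-order optimality give
$$\lambda\|\hat\theta-\theta^*\|^2\le I\le\|\hat\theta-\theta^*\|\,\|\bar\phi-m(\theta^*)\|.$$
Hence $\mathbb EI\le(D+1)n/(\lambda M)$. Finally,
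$$\mathrm{KL}(\nu\|\mu_{\theta^*})\le\mathrm{KL}(\nu\|\mu_{\hat\theta})+I+\|\nu-\mu_{\hat\theta}\|_1\,n\log(1/b).$$
The first and last terms are each at most $\varepsilon/2$, by the choice of $c$ in (5). ∎

## IV. Discussion

For lattice fields with strong spatial mixing, GRA replaces ansatz search with a fixed layout that has guaranteed KL divergence, $O(n)$ free parameters and optimal worst-case depth. It prepares the coherent state with its ancillas returned to zero within the stated error, so it can serve as the input to amplitude estimation.

Two extensions follow directly. First, fan-out can be implemented in constant quantum depth with mid-circuit measurements and classical feedforward [25], so the generator has constant quantum depth in that model. Second, Theorem 1 holds on graphs of polynomial growth. Such a graph is a subgraph of $\mathbb Z^D$ with maximum-norm adjacency for some bounded $D$ [26]. This embedding does not increase distances, so it preserves (1).

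The results are asymptotic and assume noiseless gates. Unlike the blocks of [4], GRA needs ancillas and long-range gates, and its constants and polylogarithmic factors are large. We make no claim of an advantage on present hardware, or of faster sampling than classical algorithms. Proposition 1 concerns likelihood training and does not establish convergence with a neural discriminator.

It remains open whether the same depth can be reached with $O(n)$ gates, and whether the method extends to noncommuting Hamiltonians.

## Appendix: Proof of Theorem 2

Part (a) adapts the light-cone and error-accumulation idea of [11] to arbitrary connectivity and to measured distributions. Below, $c$ and $C$ denote positive constants depending only on $\beta$ and $D$. We may assume that $L$ is large.

By Pinsker's inequality, the total variation distance between $\mu$ and $\nu$ is at most $\tau=\sqrt{\varepsilon/2}\le1/20$.

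Put $K=4^d$. Call two sites *linked* if their backward light cones share an input qubit. Each output depends on at most $2^d$ inputs, and each input reaches at most $2^d$ outputs. Thus each site is linked to at most $K$ sites, including itself. Two sets of sites with no link between them are independent under $\nu$.

### A. Above the Critical Temperature

If $3K>L$, the claim follows from $\log(n/\varepsilon)\le(D+1)L$. Otherwise, choose $k\ge n/(6K)$ disjoint straight segments of $3K$ sites each.

Every segment contains three mutually unlinked sites, chosen greedily. Write $a_v=\mathbb E_\nu\sigma_v$. Two of the three sites in segment $j$, say $u_j$ and $v_j$, satisfy $a_{u_j}a_{v_j}\ge0$. Set
$$Y_j=(\sigma_{u_j}-a_{u_j})(\sigma_{v_j}-a_{v_j}).$$
Then $|Y_j|\le4$ and $\mathbb E_\nu Y_j=0$. Spins have mean zero under $\mu$. Deleting all edges outside the segment and applying Griffiths' inequality gives
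$$\mathbb E_\mu Y_j\ge\mathbb E_\mu\sigma_{u_j}\sigma_{v_j}\ge t:=(\tanh\beta)^{3K}.$$
It follows that $t\le8\tau$, and hence $K\ge c\log(1/\varepsilon)$.

Now put $Y=\sum_jY_j$. Each pair is linked to at most $2K$ pairs, so $\mathrm{Var}_\nu Y\le32kK$.

Under $\mu$, condition on the two spins of one pair and apply (1) successively to the two spins of another. This gives $|\mathrm{Cov}_\mu(Y_i,Y_j)|\le Ce^{-\kappa r_{ij}}$, where $r_{ij}$ is the distance between the pairs. The pairs are disjoint, and $\sum_{u\in\mathbb Z^D}e^{-\kappa|u|}$ converges. Therefore $\mathrm{Var}_\mu Y\le Ck$.

Chebyshev's inequality gives
$$1-\tau\le\nu(Y\ge kt/2)+\mu(Y<kt/2)\le\frac{CK}{kt^2}.$$
Hence $n\le CK^2(\tanh\beta)^{-6K}$, which implies $K\ge c\log n$. Together, the two bounds give $K\ge c\log(n/\varepsilon)$. This proves (a).

### B. At and Below the Critical Temperature

We use the following criterion from [27]. For $\beta\ge\beta_c$ and every finite $S\subset\mathbb Z^D$ containing $0$,
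$$\beta\sum_{u\in S}\ \sum_{v\notin S,\ v\sim u}\langle\sigma_0\sigma_u\rangle_S\ge1,$$
where $v\sim u$ denotes nearest neighbors and the expectation has free boundary conditions in $S$.

For a cube of radius $r\ge1$, this gives $\sum_{|u|=r}\langle\sigma_0\sigma_u\rangle_S\ge1/(D\beta)$. At least $cn$ sites are at distance $L/4$ or more from the boundary of $V$. Sum this inequality over those centers and over $1\le r<L/4$. Correlations are nonnegative and increase with the domain, so the magnetization $X=\sum_v\sigma_v$ satisfies
$$s^2:=\mathbb E_\mu X^2\ge cnL.$$

Lebowitz's inequality gives $\mathbb E_\mu X^4\le3s^4$ [28]. By the Paley–Zygmund inequality, $\mu(|X|\ge s/2)\ge3/16$. Spin-flip symmetry then gives probability at least $3/32$ to each of the events $X\ge s/2$ and $X\le-s/2$.

Under $\nu$, the variance of $X$ is at most $nK$. One of the two events lies at distance at least $s/2$ from $\mathbb E_\nu X$, so its $\nu$-probability is at most $4nK/s^2$. Thus
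$$\frac{4K}{cL}\ge\frac3{32}-\frac1{20}>0.$$
Hence $K=\Omega(L)=\Omega(n^{1/D})$, which proves (b). ∎
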